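\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Prst}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{definition}
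\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries\large FORMAL GLUING AND ADELIC DESCENT\\ WITHOUT STRATIFICATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.~Kim's theorem that idempotent fiber-cofiber sequences determine a cube which every localizing invariant takes to a limit diagram. The proof rests on the elementary fact that, for an idempotent $\Gamma\to\one$, tensoring with $\Gamma$ and mapping out of $\Gamma$ invert the same morphisms. It needs neither presentability nor any compatibility among the sequences. The same fact yields Kim's adelic descent theorem for dualizable categories, with no explicit model of their internal mapping objects and no exactness theorem for them.
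\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This article concerns the reconstruction of a localizing invariant from its values on localizations and completions. By work of Efimov \cite{Efi24}, localizing invariants extend from small stable $\infty$-categories to dualizable presentable ones; the extension of algebraic K-theory is called continuous K-theory. A theorem of Clausen and Scholze expresses the K-theory of a Noetherian affine scheme as a pullback of the continuous K-theories of an open subscheme, of the formal completion along its complement, and of the generic fiber of that completion; see \cite[\S1]{Kim24}.

Kim \cite{Kim24} constructed a general cubical gluing diagram in a pointed closed symmetric monoidal $\infty$-category. Its first case recovers the square of Clausen and Scholze through the comparison results of \cite{Efi25}, and the general case gives an adelic descent theorem. Our purpose is to give simpler proofs of the gluing theorem and of the descent theorem.

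\subsection{Main results}

We write $[-,-]$ for internal mapping objects and $\cP([n])$ for the poset of subsets of $\{0,\dots,n\}$. A sequence in a pointed $\infty$-category is a \emph{fiber-cofiber sequence} if it is both a fiber sequence and a cofiber sequence. We call a functor into a stable $\infty$-category \emph{localizing} if it preserves such sequences, and in particular zero objects. No condition on filtered colimits is imposed.

\begin{theorem}[Construction \ref{con:cube} and Theorem \ref{thm:cube}]\label{thm:A}
Let $\cX$ be a pointed closed symmetric monoidal $\infty$-category in which tensoring with any object preserves fiber-cofiber sequences. For $1\le i\le n$, let $\Gamma_i\to\one\to L_i$ be a fiber-cofiber sequence with $\Gamma_i\otimes L_i\simeq0$. Put $\Gamma_0=\one=L_{n+1}$ and
\[
\phi_i=[\Gamma_i,\Gamma_i\otimes L_{i+1}\otimes-]\qquad(0\le i\le n).
\]
(1) The canonical maps $\id\to\phi_i$ define a cube $\sigma:\cP([n])\to\Fun(\cX,\cX)$ with $\sigma(\emptyset)=\id$ and $\sigma(i_1<\dots<i_r)=\phi_{i_1}\cdots\phi_{i_r}$.\\
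(2) For each localizing functor $E:\cX\to\cV$ and each $x\in\cX$, this cube induces an equivalence
\[
E(x)\xrightarrow{\ \sim\ }\lim_{0\le i_1<\dots<i_r\le n}E(\phi_{i_1}\cdots\phi_{i_r}x),
\]
natural in $E$ and $x$. The limit is over the nonempty subsets of $[n]$.
\end{theorem}

This contains \cite[Th.~1.1]{Kim24}, which has three further hypotheses: that $\cX$ is presentable, that the sequences are linked by maps, and that they are nested, meaning $L_i\otimes\Gamma_{i+1}\simeq0$.

For a rigid $\cR\in\mathrm{CAlg}(\Prst)$, let $\cX_\cR=\Mod_\cR(\Prst)^{\mathrm{dual}}$ be the $\infty$-category of dualizable $\cR$-modules. For an $\mathbb{E}_\infty$-ring $R$, put $\cX_R=\cX_{\Mod_R}$. Tensor products, internal mapping objects and products of dualizable modules are always formed in these categories. The case $n=1$ gives both assertions of \cite[Cor.~1.2]{Kim24}, without the $\omega_1$-compactness hypothesis made there for the second.

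\begin{corollary}\label{cor:B}
Let $\Gamma\to\one\to L$ be a fiber-cofiber sequence in $\cX_\cR$ with $\Gamma\otimes L\simeq0$. For every $\cC\in\cX_\cR$, the map $[\Gamma,\Gamma\otimes\cC]\to[\Gamma,\cC]$ is an equivalence, and every localizing invariant takes the square
\[
\begin{tikzcd}
\cC\arrow[r]\arrow[d] & L\otimes\cC\arrow[d]\\
{[\Gamma,\cC]}\arrow[r] & L\otimes{[\Gamma,\cC]}
\end{tikzcd}
\]
to a pullback square.
\end{corollary}

For $\cC\in\cX_R$ and a prime $\p$ of a Noetherian $\pi_0R$, put $\cC_\p=\Mod_{R_\p}\otimes\cC$ and $\cC^\wedge_\p=[\Mod_R^{\Nil(\p)},\cC_\p]$. Here $\Mod_R^{\Nil(I)}$ consists of the modules $M$ with $M[a^{-1}]\simeq0$ for all $a\in I$. The next result is \cite[Th.~1.4]{Kim24}.

\begin{theorem}[proved in \S\ref{ssec:adelic}]\label{thm:C}
Suppose that $\pi_0R$ is Noetherian of finite Krull dimension $n$, and let $X^i$ be the set of its primes of height $i$. For every localizing invariant $E$ of dualizable categories and every $\cC\in\cX_R$, there is a natural equivalence
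\[
E(\cC)\simeq\lim_{0\le i_1<\dots<i_r\le n}
E\Bigg(\prod_{\p_1\in X^{i_1}}\bigg(\prod_{\p_2\in X^{i_2}\cap V(\p_1)}\Big(\cdots
\prod_{\p_r\in X^{i_r}\cap V(\p_{r-1})}\cC^\wedge_{\p_r}\cdots\Big)^{\wedge}_{\p_2}\bigg)^{\wedge}_{\p_1}\Bigg).
\]
\end{theorem}

Let us describe the argument and compare it with the original one. For Theorem \ref{thm:A}, Kim adapts the stratifications of \cite{AMR}. He equips the categories of $L_i$-modules and $\Gamma_i$-comodules with presentable closed monoidal structures, forms the strata and their adjunctions, and identifies the edges of the cube by a computation with units and counits \cite[Prop.~3.4, Lem.~3.5, Th.~3.16(1)--(3), Lem.~3.17]{Kim24}. We factor each map $\id\to\phi_i$ as a localization followed by a completion. Tensoring with $\Gamma_i$ inverts the completion, by a Yoneda argument in the homotopy category (Lemma \ref{lem:key}). So each successive fiber of the cube only inserts one more tensor factor, and the last is $E(\Gamma_1\otimes\dots\otimes\Gamma_n\otimes0\otimes x)\simeq0$. No strata occur, and this is why the sequences need not be nested.

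The saving is greater for Theorem \ref{thm:C}. The original proof has two substantial inputs. One is an explicit model for $[\cC,\cD]$ in terms of compact morphisms, which has to be developed over a rigid base \cite[Lem.~2.12--Cor.~2.20]{Kim24}. The other is Efimov's theorem that $[\cC,-]$ preserves fiber-cofiber sequences when $\cC$ is proper and $\omega_1$-compact. They are combined with a co-excision lemma and an induction on irreducible components \cite[Lem.~3.26--3.30]{Kim24}. We use none of these. Lemma \ref{lem:key} turns each question about $[\Gamma,-]$ into one about $\Gamma\otimes-$, and the latter is answered by intersecting subsets of $\Spec\pi_0R$. Internal mapping objects enter only through their universal property.

The individual tools are not new. Taking fibers in one direction at a time is the usual way to treat fracture cubes; see \cite{ACB}, \cite[\S11]{Gre} and \cite{Kim23}. It is also the last step of Kim's proof, and for nested sequences our successive fibers agree with his. Lemma \ref{lem:key} is an unstable form of the equivalence between torsion and complete objects \cite{HPS,DG}, and an instance of a general property of essential localizations \cite{KL}. Jin \cite{Jin}, using a completion theory due to Zhou, works with such an equivalence for dualizable categories and obtains fracture squares for smashing ideals of rigid categories, so we claim no novelty for Corollary \ref{cor:B}. Generation of torsion modules by Koszul objects is classical \cite{BIK}, and adelic constructions are analyzed prime by prime in \cite{Gre,Kon}. Konovalov \cite{Kon} proves a different adelic descent theorem, for nuclear modules over the solid adeles of a scheme of finite type over $\mathbb{Z}$. Our contribution is to show that Lemma \ref{lem:key} can replace the machinery listed above, and to remove the extra hypotheses from Theorem \ref{thm:A}.

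The proof of Theorem \ref{thm:A} is contained in \S\ref{ssec:cubes}, \S\ref{ssec:idem} and \S\ref{ssec:main}. The material of \S\ref{ssec:dual} is needed only for the applications.

\section{Categorical preliminaries}

We recall how to recognize a limit cube, and then collect the few facts about dualizable categories that the applications require.

\subsection{Cubes of endofunctors}\label{ssec:cubes}

Let $h_i:\id\to\phi_i$, for $0\le i\le n$, be maps of endofunctors of an $\infty$-category $\cX$. Their \emph{composition cube} is
\[
\sigma:\cP([n])=(\Delta^1)^{n+1}\xrightarrow{h_0\times\dots\times h_n}\Fun(\cX,\cX)^{n+1}\xrightarrow{\ \circ\ }\Fun(\cX,\cX).
\]
It sends $\emptyset$ to $\id$ and $(i_1<\dots<i_r)$ to $\phi_{i_1}\cdots\phi_{i_r}$.

\begin{lemma}\label{lem:fibers}
Let $\cV$ be stable, and let $E_0,\dots,E_{n+1}:\cX\to\cV$ be functors such that
\[
E_{i+1}\simeq\fib(E_ih_i:E_i\to E_i\phi_i)\quad(0\le i\le n),\qquad E_{n+1}\simeq0.
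\]
Then $E_0\sigma(x)$ is a limit diagram for every $x\in\cX$.
\end{lemma}

\begin{proof}
For $n=0$, the hypothesis says that $E_0h_0$ is an equivalence. For $n>0$, let $\sigma'$ be the composition cube of $h_1,\dots,h_n$. Then $E_0\sigma(x)$ is the map of cubes $E_0\sigma'(x)\to E_0\phi_0\sigma'(x)$, whose fiber is $E_1\sigma'(x)$. This fiber is a limit diagram by induction. In a stable $\infty$-category, a map of cubes forms a limit cube if and only if its fiber is a limit cube, by the dual of \cite[Lem.~1.2.4.15]{HA}.
\end{proof}

\subsection{Dualizable modules over a rigid base}\label{ssec:dual}

Let $\cR\in\mathrm{CAlg}(\Prst)$ be rigid, for instance $\Sp$ or $\Mod_R$. The objects of $\cX_\cR$ are the dualizable objects of $\Mod_\cR(\Prst)$. Its morphisms are the $\cR$-linear left adjoints $f$ whose right adjoint $f^{\mathrm{R}}$ is $\cR$-linear and preserves colimits. A \emph{localizing invariant} is a localizing functor on $\cX_\Sp$. We use two foundational facts, which already underlie the statements of Corollary \ref{cor:B} and Theorem \ref{thm:C}.
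\begin{itemize}
\item[(D1)] $\cX_\cR$ is presentable and its colimits are computed in $\Prst$ \cite[Th.~A and \S1]{Ram24a}. Hence it is pointed, and closed symmetric monoidal under $\otimes=\otimes_\cR$.
\item[(D2)] An $\cR$-module is dualizable if and only if it is dualizable in $\Prst$; this holds if it is compactly generated. If the right adjoint of an $\cR$-linear functor preserves colimits, then it is $\cR$-linear. See \cite[Ch.~1, \S9]{GR} or \cite{Ram24b}.
\end{itemize}
The following consequence is well known; we include the proof.

\begin{lemma}\label{lem:exact}
A cofiber sequence $\cA\xrightarrow{f}\cB\xrightarrow{g}\cC$ in $\cX_\cR$ is a fiber sequence if and only if $f$ is fully faithful. Fiber-cofiber sequences are preserved by $\cD\otimes-$ for each $\cD\in\cX_\cR$, and by the forgetful functor $\cX_\cR\to\cX_\Sp$.
\end{lemma}

\begin{proof}
By (D1), $g$ is a localization whose kernel $\cK$ is the localizing subcategory generated by the image of $f$. The right adjoint of $\cK\subseteq\cB$ is $\fib(\id\to g^{\mathrm{R}}g)$, which preserves colimits. So $\cK$ is a retract of $\cB$ in $\Prst$, and $\cK\to\cB$ lies in $\cX_\cR$ by (D2). A morphism of $\cX_\cR$ into $\cB$ that lands in $\cK$ is also a morphism of $\cX_\cR$ into $\cK$, as one sees by restricting its right adjoint. Thus $\cK$ is the fiber of $g$ in $\cX_\cR$. The map $\cA\to\cK$ is an equivalence exactly when $f$ is fully faithful.

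Both functors in the second assertion preserve cofiber sequences. They also preserve the adjunction $f\dashv f^{\mathrm{R}}$ together with its unit, and hence full faithfulness of $f$.
\end{proof}

\section{Gluing diagrams}

We prove the basic lemma in \S\ref{ssec:idem}, the gluing theorem in \S\ref{ssec:main}, and adelic descent in \S\ref{ssec:adelic}. In the first two subsections, $\cX$ is as in Theorem \ref{thm:A}.

\subsection{Idempotent sequences and completion}\label{ssec:idem}

\begin{definition}
A fiber-cofiber sequence $\Gamma\xrightarrow{\epsilon}\one\xrightarrow{\eta}L$ is \emph{idempotent} if $\Gamma\otimes L\simeq0$. A morphism $f$ of $\cX$ is a \emph{$\Gamma$-equivalence} if $\Gamma\otimes f$ is an equivalence.
\end{definition}

For an idempotent sequence, the fiber sequence $\Gamma\otimes\Gamma\to\Gamma\to\Gamma\otimes L\simeq0$ shows that $\Gamma\otimes\epsilon$ is an equivalence. By symmetry, so is $\epsilon\otimes\Gamma$.

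\begin{lemma}\label{lem:key}
Let $\Gamma\xrightarrow{\epsilon}\one\to L$ be idempotent and let $y\in\cX$.\\
(1) A morphism $f$ is a $\Gamma$-equivalence if and only if $[\Gamma,f]$ is an equivalence.\\
(2) The map $[\Gamma,\epsilon\otimes y]:[\Gamma,\Gamma\otimes y]\to[\Gamma,y]$ is an equivalence.\\
(3) The map $[\epsilon,y]:y\to[\Gamma,y]$ and the unit $u_y:y\to[\Gamma,\Gamma\otimes y]$ are $\Gamma$-equivalences.
\end{lemma}

\begin{proof}
We work in the homotopy category. Put $T=\Gamma\otimes-$ and $e_y=\epsilon\otimes y:Ty\to y$, so that $Te_y$ and $e_{Ty}$ are invertible. For any object $t$, consider
\[
\alpha:\Hom(Tt,Ty)\to\Hom(Tt,y),\qquad g\mapsto e_y\circ g,
\]
and the map $\beta(k)=Tk\circ e_{Tt}^{-1}$ in the other direction. Naturality of $e$ gives $\alpha\beta(k)=k$ and $\beta\alpha(g)=Te_y\circ e_{Ty}^{-1}\circ g$. So $\alpha$ is surjective and injective, and we have bijections
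\[
\Hom(Tt,Ty)\cong\Hom(Tt,y)\cong\Hom(t,[\Gamma,y]),
\]
natural in $y$. Now (1) follows from the Yoneda lemma, applied on the left in the full subcategory of objects of the form $Tt$, and on the right in the whole category.

Since $\epsilon\otimes y$ is a $\Gamma$-equivalence, (1) gives (2). Since $[\Gamma,[\epsilon,y]]\cong[\Gamma\otimes\epsilon,y]$ is invertible, (1) also shows that $[\epsilon,y]$ is a $\Gamma$-equivalence. Finally, $[\epsilon,y]$ is $u_y$ followed by the equivalence in (2), which proves (3).
\end{proof}

\subsection{The limit diagram of a list of idempotent sequences}\label{ssec:main}

\begin{construction}\label{con:cube}
Let $\Gamma_i\to\one\xrightarrow{\eta_i}L_i$, for $1\le i\le n$, be any idempotent sequences. Add the idempotent sequences $\one\to\one\to0$ for $i=0$ and $0\to\one\to\one$ for $i=n+1$. For $0\le i\le n$, let $h_i$ be the natural map
\[
h_i:\ x\xrightarrow{\ \eta_{i+1}\otimes x\ }L_{i+1}\otimes x\xrightarrow{\ u\ }[\Gamma_i,\Gamma_i\otimes L_{i+1}\otimes x]=\phi_ix.
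\]
Let $\sigma$ be the composition cube of $h_0,\dots,h_n$.
\end{construction}

\begin{theorem}\label{thm:cube}
For every localizing functor $E:\cX\to\cV$ and every $x\in\cX$, the cube $E\sigma(x)$ is a limit diagram.
\end{theorem}

\begin{proof}
Put $E_i=E(\Gamma_0\otimes\dots\otimes\Gamma_i\otimes-)$ for $0\le i\le n+1$. These functors are localizing, with $E_0=E$ and $E_{n+1}\simeq0$. The functor $E_i$ inverts $\Gamma_i$-equivalences, so by Lemma \ref{lem:key}(3) it inverts the second arrow of $h_i$. Hence, for $0\le i\le n$,
\[
\fib(E_ih_i)\simeq\fib\big(E_i\to E_i(L_{i+1}\otimes-)\big)\simeq E_i(\Gamma_{i+1}\otimes-)=E_{i+1}.
\]
Lemma \ref{lem:fibers} now applies.
\end{proof}

The map from $E(x)$ to the limit is induced by the cube of functors $\sigma$, so it is natural in $E$ and $x$. This completes the proof of Theorem \ref{thm:A}.

\begin{proof}[Proof of Corollary \ref{cor:B}]
By (D1) and Lemma \ref{lem:exact}, the category $\cX_\cR$ satisfies the hypotheses of Theorem \ref{thm:A}, and localizing invariants restrict to localizing functors on it. Take $n=1$. Then $\phi_0=L\otimes-$, and $\phi_1=[\Gamma,\Gamma\otimes-]\simeq[\Gamma,-]$ by Lemma \ref{lem:key}(2).
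\end{proof}

\begin{remark}
In \cite[Th.~3.16(4)]{Kim24}, the map $\id\to\phi_i$ is $u$ followed by the map induced by $\eta_{i+1}$. This equals $h_i$ by naturality of $u$, so the two cubes agree.

Parts (1)--(3) of that statement set up the stratification. We do not use them, but they are quickly recovered. Write $s_i$ for the $i$th sequence. The fiber-cofiber sequences $\Gamma_{i+1}\otimes s_i$ and $L_i\otimes s_{i+1}$ show that the conditions
\[
L_i\otimes\Gamma_{i+1}\simeq0,\qquad \Gamma_{i+1}\otimes\Gamma_i\xrightarrow{\sim}\Gamma_{i+1},\qquad L_i\xrightarrow{\sim}L_i\otimes L_{i+1}
\]
are equivalent, which is part (1). When they hold, $\Gamma_i\otimes s_{i+1}$ and $L_{i+1}\otimes s_i$ are the fiber-cofiber sequences
\[
\Gamma_{i+1}\to\Gamma_i\to\Gamma_i\otimes L_{i+1},\qquad L_{i+1}\otimes\Gamma_i\to L_{i+1}\to L_i
\]
of part (2). For any idempotent sequence, the essential images of $L\otimes-$ and $\Gamma\otimes-$ carry adjoint triples $L\otimes-\dashv\mathrm{inc}\dashv[L,-]$ and $\mathrm{inc}\dashv\Gamma\otimes-\dashv[\Gamma,-]$. In each triple, the first adjunction is \cite[Prop.~5.2.7.4]{HTT} or its dual, and the second is the tensor-hom adjunction. Part (3) lists these triples for the two displayed sequences, regarded in the essential images of $\Gamma_i\otimes-$ and $L_{i+1}\otimes-$, whose units are $\Gamma_i$ and $L_{i+1}$.
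\end{remark}

\subsection{Adelic descent}\label{ssec:adelic}

Let $R$ be an $\mathbb{E}_\infty$-ring with $\pi_0R$ Noetherian, and put $X=\Spec\pi_0R$. We work in $\cX_R$.

\begin{construction}
For a specialization-closed subset $Z\subseteq X$, put
\[
\Gamma_Z=\{M\in\Mod_R : M_\p\simeq0\text{ for all }\p\notin Z\},\qquad L_Z=\Mod_R/\Gamma_Z.
\]
We need three kinds of subsets.
\begin{itemize}
\item For $Z=V(I)$ we have $\Gamma_Z=\Mod_R^{\Nil(I)}$. We abbreviate $N_\p=\Gamma_{V(\p)}$, so that $\cC^\wedge_\p=[N_\p,\cC_\p]$.
\item For $W_\p=\{\q:\q\not\subseteq\p\}$, the category $\Gamma_{W_\p}$ is the kernel of $M\mapsto M_\p$, so $L_{W_\p}=\Mod_{R_\p}$.
\item For $Z_i=\{\p:\hgt\p\ge i\}$, we put $\Gamma_i=\Gamma_{Z_i}$ and $L_i=L_{Z_i}$.
\end{itemize}
\end{construction}

\begin{lemma}\label{lem:support}
Let $Z$ and $W\subseteq W'$ be specialization-closed subsets of $X$.\\
(1) $\Gamma_Z\to\one\to L_Z$ is a fiber-cofiber sequence in $\cX_R$.\\
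(2) The functor $\Gamma_Z\otimes\Gamma_W\to\one$ is fully faithful with image $\Gamma_{Z\cap W}$. Consequently, $L_W\to L_{W'}$ is a $\Gamma_Z$-equivalence if $Z\cap W=Z\cap W'$, and $\Gamma_Z\otimes L_W\simeq0$ if $Z\subseteq W$. In particular, the sequence in (1) is idempotent.\\
(3) A morphism that is an $N_\p$-equivalence for every $\p\in Z$ is a $\Gamma_Z$-equivalence.
\end{lemma}

\begin{proof}
(1) For a prime $\p=(a_1,\dots,a_m)$, let $K(\p)=R/a_1\otimes_R\dots\otimes_RR/a_m$, where $R/a$ is the cofiber of $a:R\to R$. This module is perfect, is self-dual up to a shift, and lies in $N_\p$. We claim that the $K(\p)$ with $\p\in Z$ generate $\Gamma_Z$ as a localizing subcategory. It suffices to show that each nonzero $M\in\Gamma_Z$ has $K(\p)\otimes_RM\not\simeq0$ for some $\p\in Z$.

Choose $\p$ of least height with $M_\p\not\simeq0$. Then $\p\in Z$, and $M_\p[a^{-1}]\simeq0$ for all $a\in\p$. If a nonzero module $P$ has $P[a^{-1}]\simeq0$, then $a$ does not act invertibly on it, so $P/a\not\simeq0$. Applying this to $a_1,\dots,a_m$ in turn gives $K(\p)\otimes_RM_\p\not\simeq0$, which proves the claim.

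Thus the tensor ideal $\Gamma_Z$ is generated by compact objects of $\Mod_R$. Its inclusion therefore lies in $\cX_R$ by (D2), and Lemma \ref{lem:exact} gives (1).

(2) For any $\cC\in\cX_R$, Lemma \ref{lem:exact} identifies $\Gamma_Z\otimes\cC$ with a full subcategory of $\cC$, namely the localizing subcategory generated by the objects $M\otimes c$ with $M\in\Gamma_Z$ and $c\in\cC$. For $\cC=\Gamma_W$, this is contained in $\Gamma_{Z\cap W}$. Conversely, the right adjoint $\rho$ of $\Gamma_Z\subseteq\Mod_R$ is linear, so any $M\in\Gamma_{Z\cap W}$ satisfies $M\simeq\rho(M)\simeq\rho(R)\otimes_RM$ and lies in $\Gamma_Z\otimes\Gamma_W$. The remaining assertions follow because $\Gamma_Z\otimes L_W$ is the cofiber of $\Gamma_Z\otimes\Gamma_W\to\Gamma_Z$.

(3) Let $f:\cC\to\cD$ be such a morphism. By the two preceding steps, the subcategories $N_\p\otimes\cC$ with $\p\in Z$ generate $\Gamma_Z\otimes\cC$, and likewise for $\cD$. The functors $f$ and $f^{\mathrm{R}}$ are linear and preserve colimits, so their adjunction restricts to each of these subcategories. By hypothesis, the unit is invertible on every $N_\p\otimes\cC$ and the counit on every $N_\p\otimes\cD$. They are therefore invertible on $\Gamma_Z\otimes\cC$ and $\Gamma_Z\otimes\cD$.
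\end{proof}

The proof of (1) also shows that $\Gamma_i$ is the filtered colimit of the compactly generated categories $\Mod_R^{\Nil(I)}$ with $V(I)\subseteq Z_i$. So our sequences $\Gamma_i\to\one\to L_i$ are those of \cite[Constr.~3.19]{Kim24}.

The next lemma serves twice: to compute each $\phi_i$, and to compute their composites.

\begin{lemma}\label{lem:flags}
For $\q\in X$, $S\subseteq X$ and $\cC\in\cX_R$, the projection
\[
\prod_{\p\in S}\cC^\wedge_\p\longrightarrow\prod_{\p\in S\cap V(\q)}\cC^\wedge_\p
\]
is an $N_\q$-equivalence, and the functor $(-)^\wedge_\q$ takes it to an equivalence.
\end{lemma}

\begin{proof}
If $\p\notin V(\q)$, then $V(\q)\subseteq W_\p$, so $N_\q\otimes\cC_\p\simeq0$ by Lemma \ref{lem:support}(2). Lemma \ref{lem:key}(1), applied to $\cC_\p\to0$, gives $[N_\q,\cC_\p]\simeq0$. Hence
\[
[N_\q,\cC^\wedge_\p]\simeq[N_\p,[N_\q,\cC_\p]]\simeq0.
\]
Since $[N_\q,-]$ preserves products, it inverts the projection. By Lemma \ref{lem:key}(1), the projection is an $N_\q$-equivalence. It remains one after tensoring with $\Mod_{R_\q}$, and the resulting map is inverted by $[N_\q,-]$, by the same lemma.
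\end{proof}

\begin{proposition}\label{prop:adeles}
Put $A_i\cC=\prod_{\p\in X^i}\cC^\wedge_\p$. There is a natural equivalence $\phi_i\cC\simeq A_i\cC$, under which $h_i$ has the canonical maps $\cC\to\cC_\p\to\cC^\wedge_\p$ as its components.
\end{proposition}

\begin{proof}
For $\p\in X^i$ we have $Z_{i+1}\subseteq W_\p$, which gives a map $L_{i+1}\to\Mod_{R_\p}$ under $\one$. Let
\[
\theta:L_{i+1}\otimes\cC\longrightarrow A_i\cC
\]
have the components $L_{i+1}\otimes\cC\to\cC_\p\to\cC^\wedge_\p$. We claim that $\theta$ is a $\Gamma_i$-equivalence. By Lemma \ref{lem:support}(3), it suffices to show that it is an $N_\q$-equivalence whenever $\hgt\q\ge i$. By Lemma \ref{lem:flags}, we may then replace $A_i\cC$ by the product over $X^i\cap V(\q)$.
\begin{itemize}
\item If $\hgt\q>i$, this product is empty. Also $N_\q\otimes L_{i+1}\simeq0$, since $V(\q)\subseteq Z_{i+1}$.
\item If $\hgt\q=i$, the map becomes $L_{i+1}\otimes\cC\to\cC_\q\to[N_\q,\cC_\q]$. The first arrow is an $N_\q$-equivalence by Lemma \ref{lem:support}(2), since $Z_{i+1}$ and $W_\q$ both meet $V(\q)$ in $V(\q)\setminus\{\q\}$. The second is one by Lemma \ref{lem:key}(3).
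\end{itemize}
This proves the claim. With $\epsilon_i:\Gamma_i\to\one$ the inclusion, consider the natural maps
\[
\phi_i\cC\longrightarrow[\Gamma_i,L_{i+1}\otimes\cC]\xrightarrow{\ [\Gamma_i,\theta]\ }[\Gamma_i,A_i\cC]\xleftarrow{\ [\epsilon_i,A_i\cC]\ }A_i\cC.
\]
The first two are equivalences by parts (2) and (1) of Lemma \ref{lem:key}. The third is the product of the maps $[\epsilon_i\otimes N_\p,\cC_\p]$ over $\p\in X^i$. These are equivalences by Lemma \ref{lem:support}(2), because $V(\p)\subseteq Z_i$. By naturality of $[\epsilon_i,-]$, the resulting equivalence carries $h_i$ to $\theta\circ(\eta_{i+1}\otimes\cC)$, which has the stated components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $Z_0=X$ and $Z_{n+1}=\emptyset$, we have $\Gamma_0=\one=L_{n+1}$. By Lemmas \ref{lem:exact} and \ref{lem:support}, Theorem \ref{thm:A} applies to $\cX_R$, the sequences $\Gamma_i\to\one\to L_i$, and the restriction of $E$. Together with Proposition \ref{prop:adeles}, it gives a natural equivalence
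\[
E(\cC)\simeq\lim_{0\le i_1<\dots<i_r\le n}E(A_{i_1}\cdots A_{i_r}\cC).
\]
In $A_{i_1}\cdots A_{i_r}\cC$, the product over $\p_k\in X^{i_k}$ is, for $k\ge2$, the argument of the functor $(-)^\wedge_{\p_{k-1}}$. By Lemma \ref{lem:flags}, restricting its index set to $X^{i_k}\cap V(\p_{k-1})$ induces a natural equivalence. Doing so for $k=2,\dots,r$ in turn gives the stated formula.
\end{proof}

\begin{thebibliography}{Ram24b}
\addcontentsline{toc}{section}{References}
\small

\bibitem[ACB]{ACB} O.~Antol\'in-Camarena and T.~Barthel, \emph{Chromatic fracture cubes}, arXiv:1410.7271.

\bibitem[AMR]{AMR} D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.

\bibitem[BIK]{BIK} D.~Benson, S.~B.~Iyengar and H.~Krause, \emph{Local cohomology and support for triangulated categories}, arXiv:math/0702610.

\bibitem[DG]{DG} W.~G.~Dwyer and J.~P.~C.~Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

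\bibitem[Efi24]{Efi24} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[Efi25]{Efi25} A.~I.~Efimov, \emph{Localizing invariants of inverse limits}, arXiv:2502.04123.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. \textbf{221}, Amer. Math. Soc., 2017.

\bibitem[Gre]{Gre} J.~P.~C.~Greenlees, \emph{Adelic cohomology}, arXiv:1903.02668.

\bibitem[HPS]{HPS} M.~Hovey, J.~H.~Palmieri and N.~P.~Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[Jin]{Jin} Y.~Jin, \emph{Chromatic purity of dualizable categories}, arXiv:2609.26497.

\bibitem[KL]{KL} G.~M.~Kelly and F.~W.~Lawvere, \emph{On the complete lattice of essential localizations}, Bull. Soc. Math. Belg. S\'er.~A \textbf{41} (1989), 289--319.

\bibitem[Kim23]{Kim23} H.~Kim, \emph{Adelic descent for K-theory}, New York J. Math. \textbf{29} (2023), 1--28.

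\bibitem[Kim24]{Kim24} H.~Kim, \emph{Some formal gluing diagrams for continuous K-theory}, arXiv:2410.00647.

\bibitem[Kon]{Kon} G.~Konovalov, \emph{Adelic descent for continuous localizing invariants}, arXiv:2507.20359.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ram24a]{Ram24a} M.~Ramzi, \emph{Dualizable presentable $\infty$-categories}, arXiv:2410.21537.

\bibitem[Ram24b]{Ram24b} M.~Ramzi, \emph{Locally rigid $\infty$-categories}, arXiv:2410.21524.

\end{thebibliography}
\end{document}
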